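\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Liu--Wang theorem]{Herman's converse KAM mechanism:\\ a short proof of the Liu--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 37J40; Secondary 37E40}
\keywords{Converse KAM, standard map, Gevrey regularity, invariant circles}

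\begin{abstract}
Liu and Wang showed that the standard map keeps certain analytic invariant circles very close to its separatrix, and that a Gevrey bump removes every circle in the same range of rotation numbers. We give short proofs of both statements. Destruction follows by summing one nonnegative function along two finite chains. For persistence, Brouwer's theorem provides a pendulum equation whose rotating solution satisfies the conjugacy equation up to an exponentially small error, and a scalar Newton iteration removes the error. The persistence argument applies to every real analytic potential.
\end{abstract}

\maketitle
\tableofcontents

\section{\sc Introduction}

Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x$ to $\Z$. A smooth potential $V:\T\to\R$ defines the area-preserving twist map
\[
 \F_V(x,y)=\bigl(x+y,\ y+V'(x+y)\bigr)
\]
of $\T\times\R$. The map $\F_0$ is integrable. By an invariant circle we mean a noncontractible invariant Jordan curve.

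\subsection{Herman's mechanism and the sine family}

Herman \cite[Chapter II]{H} destroyed invariant circles of small rotation number by means of two perturbations. One creates a hyperbolic fixed point, and the other is a narrow bump. He asked whether the bump is needed. For his own family, whose separatrices do not split, Kong and Wang \cite{KW} have recently shown that it is.

Liu and Wang \cite{LW} studied the same question for the sine perturbation, whose separatrices do split. Their main result is a pair of theorems, giving destruction with the bump and persistence without it. The purpose of this note is to reprove both, with the same hypotheses and conclusions, by shorter arguments. No lemma of \cite{LW} is used.

\subsection{Statement of main results}

Throughout, we fix
\[
 a>1,\qquad d>0,\qquad 0<\varepsilon<\min\{1,a/2\},\qquad \alpha>1+a/\varepsilon .
\]
Put $\beta=1/\alpha$ and $p=1/(\alpha-1)$, so that $\beta<1/3$ and $p<\varepsilon/a<1/2$. Set
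\[
 \delta_m=\exp(-dm^\beta),\qquad n_m=\lfloor\delta_m^{-1/a}\rfloor,\qquad
 U_m(x)=\delta_m(1-\cos2\pi x).
\]
The two families to be compared are
\[
 f_{m,a}=\F_{U_m},\qquad F_{m,a}=\F_{U_m+\xi_m},
\]
where $\xi_m$ is the bump of \cite{LW}, recalled in \eqref{bump}. Perturbations are measured in the Gevrey norm
\[
 \|\phi\|_{\alpha,L}=\sum_{k\ge0}\frac{L^{k\alpha}}{k!^{\alpha}}\sup|\phi^{(k)}|,
 \qquad \|\F_V-\F_0\|_{\alpha,L}=\|V'\|_{\alpha,L}.
\]

\subsubsection{\bf On the destruction}

\begin{Theorem}[{\cite[Theorem 1]{LW}}]\label{T1}
For all large $m$, the map $F_{m,a}$ has no invariant circle whose rotation number satisfies $0<|\omega|<n_m^{-a/2-\varepsilon}$. Moreover, $\|F_{m,a}-\F_0\|_{\alpha,L}\to0$ for every $L\in(0,d)$.
\end{Theorem}

\subsubsection{\bf On the persistence}

Given $b>a$, let $\bar\omega=[0;a_1,a_2,\dots]$ be the number whose partial quotients and convergents $p_n/q_n$ are related by
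\[
 a_{n+1}=\lfloor\exp(bq_n^\beta)\rfloor,\qquad q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad q_{-1}=0,\quad q_0=1.
\]
Put $\omega_m=q_m\bar\omega-p_m$. An \emph{analytic circle} will mean a real analytic invariant graph on which the map is real analytically conjugate to a rotation.

\begin{Theorem}[{\cite[Theorem 2]{LW}}]\label{T2}
Let $a<b<d<2ab/(a+2\varepsilon)$. For all large $m$ we have $0<|\omega_m|<n_{q_m}^{-a/2-\varepsilon}$, and $f_{q_m,a}$ has an analytic circle of rotation number $\omega_m$.
\end{Theorem}

We deduce this from a statement about arbitrary analytic potentials. No condition is imposed on their critical points.

\begin{Theorem}\label{T3}
For every real analytic $V:\T\to\R$ there is $c_0>0$ with the following property. If $\delta>0$ and $\omega\in\R$ satisfy
\begin{equation}\label{hyp}
 \delta/c_0\le|\omega|\le\sqrt\delta,\qquad
 \|k\omega\|\ge\exp\bigl(-\delta^{-1/6}|k|^{1/3}\bigr)\quad(k\in\Z\setminus\{0\}),
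\end{equation}
then $\F_{\delta V}$ has an analytic circle of rotation number $\omega$.
\end{Theorem}

\subsubsection{\bf Finite covering}

With $q=q_m$, let $\bar f_{m,a}$ and $\bar F_{m,a}$ be the maps with potentials $q^{-2}U_q(qx)$ and $q^{-2}(U_q+\xi_q)(qx)$. Here the bump parameter in \eqref{lambda} is $\lambda_q=\lambda_*q^p$. For completeness we also derive the following consequence.

\begin{Corollary}[{\cite[Theorem 3 and Corollary 4]{LW}}]\label{C4}
Under the hypotheses of Theorem~\ref{T2}, and for all large $m$, the map $\bar f_{m,a}$ has an analytic circle of rotation number $\bar\omega$, while $\bar F_{m,a}$ has no invariant circle of that rotation number. Both sequences converge to $\F_0$ in $\|\cdot\|_{\alpha,L}$ for $0<L\le d/(\alpha(2\pi)^\beta)$. The number $\bar\omega$ satisfies the Brjuno condition but not the $\alpha$-Brjuno--R\"ussmann condition:
\begin{equation}\label{brj}
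 \sum_n q_n^{-1}\log q_{n+1}<\infty,\qquad \sum_n q_n^{-\beta}\log q_{n+1}=\infty .
\end{equation}
\end{Corollary}

\subsection{Comparison with earlier work}

The proof of Theorem~\ref{T1} in \cite{LW} follows Mather \cite{M} and Wang \cite{W}. It estimates the modulus of continuity of the Peierls barrier and then treats rational rotation numbers separately. We keep their idea of comparing actions with a minimizing heteroclinic, but we assume that a circle exists and work with its calibrating function $Q$. This function is classical, and \cite{LW} uses it in the rational case. We show that it gives the whole estimate, for all rotation numbers at once, so that Aubry--Mather sets and barriers are not needed.

The proof of Theorem~\ref{T2} in \cite{LW} starts from the interpolating Hamiltonian of Benettin and Giorgilli \cite{BG}. It then expands the period near the saddle, builds complex action--angle coordinates, and runs a Newton scheme for embeddings. We replace everything before the Newton scheme by Lemmas~\ref{force} and~\ref{strip}.

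Exponentially accurate approximation of a near-identity map by a flow goes back to Neishtadt \cite{N}. See \cite{GV} for a proof by discrete averaging, and \cite[Chapter IX]{HLW} for the modified equations of numerical analysis. Our observation is that only one orbit has to be approximated. On one orbit the velocity is a function of the position, so it is enough to modify the force, and this can be done by a finite-dimensional fixed point argument. The twist condition then reduces to the positivity of the velocity.

The scalar Newton scheme in Lemma~\ref{newton} is that of Salamon--Zehnder \cite{SZ} and Levi--Moser \cite{LM}. Li, Liu and Wang \cite[Proposition 3.2]{LLW} run it with small divisors of the present type, for conjugacies close to the identity. Our conjugacies are far from the identity, so we include the proof. Finally, invariant curves of the standard map with $|\omega|=O(\delta)$ were obtained by Treschev and Zubelevich \cite{TZ}; see Carletti and Laskar \cite{CL} for the optimality of this order. In Theorem~\ref{T3} the rotation number is prescribed and need not be Diophantine.

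\medskip
\noindent{\bf Organization of this note.}
Section~\ref{S2} defines the bump and bounds its norm. Section~\ref{S3} proves Theorem~\ref{T1}. Section~\ref{S4}, which proves Theorems~\ref{T3} and~\ref{T2} without using the bump, ends with the proof of Corollary~\ref{C4}. Appendix~\ref{SA} contains the facts needed about $\bar\omega$. The letters $c,C$ denote positive constants that depend only on the fixed data and may change from line to line.

\section{\sc Construction of the bump}\label{S2}

\subsection{The minimizing heteroclinic}

Let $0<\delta\le1/16$, $h=\sqrt\delta$ and $U(x)=\delta(1-\cos2\pi x)$. Note that $U(x)\ge8\delta\|x\|^2$. Consider the nondecreasing sequences $(z_i)_{i\in\Z}$ with limits $0$ at $-\infty$ and $1$ at $+\infty$. Let $\mathcal K$ be the infimum, over these sequences, of the action
\[
 \sum_{i\in\Z}\Bigl[\tfrac12(z_{i+1}-z_i)^2+U(z_{i+1})\Bigr].
\]
A single jump from $0$ to $1$ shows that $\mathcal K\le1/2$.

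\begin{Lemma}\label{gap}
The infimum is attained. If a minimizer is indexed so that $z_0\le1/2<z_1$, then $z_1-z_0\ge h$.
\end{Lemma}

\begin{proof}
Index the terms of a minimizing sequence in this way and extract a coordinatewise limit. By Fatou's lemma its action is at most $\mathcal K$. Its limits at $\mp\infty$ are therefore zeros of $U$, lying in $[0,\frac12]$ and $[\frac12,1]$ respectively. So they are $0$ and $1$, and the limit is a minimizer.

If $z_0\le1/4$, then $z_1-z_0>1/4\ge h$. Otherwise $U(z_0)\ge\delta$ and $U'(z_0)\ge0$. Put $s_-=z_0-z_{-1}$ and $s_+=z_1-z_0$. Deleting $z_0$ changes the action by $s_-s_+-U(z_0)$, so $s_-s_+\ge\delta$. In particular $z_0$ can be moved in both directions, which gives $s_+-s_-=U'(z_0)\ge0$. Hence $s_+^2\ge\delta$.
\end{proof}

\subsection{The bump and its Gevrey norm}

Let $\chi_\lambda(x)=\exp(-\sqrt2\,\lambda x^{-p})$ for $x>0$, and $\chi_\lambda(x)=0$ for $x\le0$. Choose
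\begin{equation}\label{lambda}
 \lambda_*>p^{-1}\bigl(2\sqrt2\,(4d)^\alpha\bigr)^p,\qquad \lambda_*\le\lambda_m\le\lambda_*m^p .
\end{equation}
For large $m$, take any minimizer as in Lemma~\ref{gap} with $\delta=\delta_m$. Put $h_m=\sqrt{\delta_m}$ and $\tau_m=(z_0+z_1)/2$. The bump is the periodic function given on $[0,1]$ by
\begin{equation}\label{bump}
 \xi_m(x)=\delta_m\,\chi_{\lambda_m}\bigl(\tfrac18h_m+x-\tau_m\bigr)\,
                   \chi_{\lambda_m}\bigl(\tfrac18h_m-x+\tau_m\bigr).
\end{equation}
By Lemma~\ref{gap} its support in $[0,1]$ lies in $(z_0,z_1)$. Thus
\begin{equation}\label{height}
 \xi_m\ge0,\qquad \xi_m(z_i)=0\quad(i\in\Z),\qquad
 \xi_m(\tau_m)=\delta_m\exp\bigl(-2\sqrt2\,\lambda_m(8/h_m)^p\bigr).
\end{equation}

\begin{Lemma}\label{gevrey}
Let $q\ge1$ be an integer with $\lambda_m\ge\lambda_*q^p$, and let $0<L\le4d$. Then
\[
 \|q^{-1}U_m'(q\,\cdot)\|_{\alpha,L}\le2\pi q^{-1}\delta_m\exp\bigl(\alpha L(2\pi q)^\beta\bigr),
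 \qquad
 \|q^{-1}\xi_m'(q\,\cdot)\|_{\alpha,L}\le Cq^{-2}\delta_m .
\]
\end{Lemma}

\begin{proof}
The first bound follows from $\sum_k(s^k/k!)^\alpha\le e^{\alpha s}$ with $s=L(2\pi q)^\beta$.

Let $x>0$ and $y=(2x)^{-p}$. On the disk $|z-x|\le x/\sqrt2$ we have $|\arg z|\le\pi/4$ and $|z|\le2x$, hence $\sqrt2\operatorname{Re}z^{-p}\ge y$. Cauchy's estimate and the inequality $t^ke^{-t}\le k!$ give
\[
 |\chi_\lambda^{(k)}(x)|\le k!\,(2\sqrt2)^k\bigl(y^ke^{-p\lambda y}\bigr)^{1/p}
 \le k!^{\alpha}\bigl(2\sqrt2\,(p\lambda)^{-1/p}\bigr)^k .
\]
For $\lambda=\lambda_m$ the right side is at most $k!^\alpha(B/q)^k$, where $B=2\sqrt2\,(p\lambda_*)^{-1/p}<(4d)^{-\alpha}$. By the Leibniz rule, $|\xi_m^{(k)}|\le\delta_m(k+1)\,k!^\alpha(B/q)^k$. The second norm is therefore at most $q^{-2}\delta_mB\sum_k(k+2)(k+1)^\alpha(BL^\alpha)^k$, and $BL^\alpha<1$.
\end{proof}

\section{\sc Destruction of invariant circles for $F_{m,a}$}\label{S3}

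\subsection{An upper bound for the bump}

Birkhoff's theorem \cite[Chapter I]{H} states that every invariant circle of $\F_V$ is the graph of a Lipschitz function $\psi$. The dynamics on it lifts to the increasing homeomorphism $g=\id+\psi$ of $\R$, and invariance is equivalent to Herman's equation
\begin{equation}\label{herman}
 g(x)+g^{-1}(x)=2x+V'(x).
\end{equation}

\begin{Proposition}\label{bound}
Let $\delta,h,U$ and the minimizer $(z_i)$ be as in Lemma~\ref{gap}. Let $\xi\ge0$ be a smooth periodic function vanishing at every $z_i$. If $\F_{U+\xi}$ has an invariant circle of rotation number $\omega$ with $0<|\omega|<1/4$, then
\[
 \max\xi\le\frac7h\exp\Bigl(-\frac h{2|\omega|}\Bigr).
\]
\end{Proposition}

\begin{proof}
Put $V=U+\xi$. By continuity $V(0)=0$. Equation \eqref{herman} is symmetric in $g$ and $g^{-1}$, and shows that both are Lipschitz. We may therefore assume $\omega>0$, and then $g-\id$ has a positive minimum.

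\smallskip
\noindent\emph{1. The calibrating function.}
Let $\Phi(x)=\int_0^x(g(s)-s)\,\dd s$. For a constant $E$, put
\[
 Q(x,X)=\tfrac12(X-x)^2+V(X)+E+\Phi(x)-\Phi(X).
\]
By \eqref{herman}, $\partial_xQ=g(x)-X$ and $\partial_XQ=g^{-1}(X)-x$. Both vanish on the Lipschitz curve $X=g(x)$, so $Q$ is constant there. Choose $E$ so that this constant is zero. Then
\begin{equation}\label{Q}
 Q(x,X)=\int_{g^{-1}(X)}^x\bigl(g(s)-X\bigr)\,\dd s\ge0,\qquad Q(0,0)=Q(1,1)=E .
\end{equation}
In particular $E\ge0$. For every finite chain $0=x_0,x_1,\dots,x_N=1$,
\begin{equation}\label{chain}
 \sum_{i=0}^{N-1}Q(x_i,x_{i+1})
 =\sum_{i=0}^{N-1}\Bigl[\tfrac12(x_{i+1}-x_i)^2+V(x_{i+1})\Bigr]+NE-\Phi(1).
\end{equation}

\smallskip
\noindent\emph{2. A chain on the circle.}
Fix $\tau\in(0,1)$, and let $x_1<\dots<x_{N-1}$ be the points of its $g$-orbit that lie in $(0,1)$. On the left of \eqref{chain}, only the first and last terms can be nonzero. Since $x_1\le g(0)$ and $g(x_{N-1})\ge1$, the signs of the partial derivatives give $Q(0,x_1)\le Q(0,0)$ and $Q(x_{N-1},1)\le Q(1,1)$. So the left side is at most $2E\le NE$. The sum on the right is at least $\mathcal K+\xi(\tau)$, as one sees by extending the chain with constant tails. Hence
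\begin{equation}\label{lower}
 \mathcal K+\xi(\tau)\le\Phi(1).
\end{equation}

\smallskip
\noindent\emph{3. A chain on the heteroclinic.}
Now use the chain $0,z_{1-k},\dots,z_k,1$ with $k\ge1$. The function $\xi$ vanishes on it, and $Q\ge0$, so
\[
 \Phi(1)\le\mathcal K+\tfrac12z_{1-k}^2+\tfrac12(1-z_k)^2+(2k+1)E .
\]
By monotonicity, $8\delta k\,[z_{1-k}^2+(1-z_k)^2]\le\sum_iU(z_i)\le1/2$. Together with \eqref{lower}, this gives
\begin{equation}\label{upper}
 \max\xi\le\frac1{32\delta k}+3kE\qquad(k\ge1).
\end{equation}

\smallskip
\noindent\emph{4. The size of $E$.}
By \eqref{Q},
\[
 U(x)+E\le Q(x,x)\le\bigl(x-g^{-1}(x)\bigr)\bigl(g(x)-x\bigr)\le\tfrac14\bigl(g(x)-g^{-1}(x)\bigr)^2 .
\]
Thus the increasing sequence $y_i=g^i(0)$ satisfies $y_{i+1}-y_{i-1}\ge2\sqrt{U(y_i)+E}$. Let $n\ge1$ be the largest integer with $4n\omega<1$. Then $y_{2n}-y_{-2n}<1$, so $y_{2n}<1/2$ or $y_{-2n}>-1/2$. Since $U$ is even, replacing $y_i$ by $-y_{-i}$ reduces the second case to the first. For $0\le j<n$ we then have
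\[
 y_{2j+2}\ge y_{2j}+2\sqrt{8\delta y_{2j}^2+E}.
\]
Hence $y_2\ge2\sqrt E$ and $y_{2j+2}\ge(1+5h)y_{2j}\ge e^{2h}y_{2j}$, so that $2\sqrt E\,e^{2h(n-1)}<1/2$. As $n\ge1/(4\omega)-1$ and $e^{4h}<4$, we obtain
\[
 \sqrt E\le\kappa:=e^{-h/(2\omega)}.
\]
Taking $k=\lceil1/(h\kappa)\rceil\le2/(h\kappa)$ in \eqref{upper} gives $\max\xi\le7\kappa/h$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Since $n_m\ge\frac12\delta_m^{-1/a}$, the rotation numbers in question satisfy $0<|\omega|\le Ch_m^{1+2\varepsilon/a}$. If one of them belongs to an invariant circle and $m$ is large, then Proposition~\ref{bound}, \eqref{height} and \eqref{lambda} give
\[
 c\,h_m^{-2\varepsilon/a}\le\frac{h_m}{2|\omega|}\le\log\frac7{h_m\,\xi_m(\tau_m)}\le Cm^ph_m^{-p}.
\]
This fails for large $m$, because $p<2\varepsilon/a$ and $h_m^{-1}$ grows faster than every power of $m$. The convergence of the maps is Lemma~\ref{gevrey} with $q=1$. \qed

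\begin{Remark}
The proof only uses $p<2\varepsilon/a$. Thus Theorem~\ref{T1} holds in the wider range $\alpha>1+a/(2\varepsilon)$.
\end{Remark}

\section{\sc Persistence of invariant circles for $f_{q_m,a}$}\label{S4}

Write $S_s=\{|\operatorname{Im}z|<s\}$, and let $|\cdot|_s$ be the supremum norm on $S_s$. Let $\phi=V'$, with $V$ as in Theorem~\ref{T3}. Fix $0<r\le1$ and $M\ge1$ such that $\phi$ is holomorphic on $S_r$ and $|\phi|_r\le M$. Until the proof of Theorem~\ref{T3} is complete, constants depend only on $r$ and $M$.

A \emph{hull function} is a holomorphic function $u$ on a strip, real on $\R$, with $u(\theta+1)=u(\theta)+1$. Put $u_\pm(\theta)=u(\theta\pm\omega)$ and
\[
 \Res(u)=u_+-2u+u_--\delta\phi(u).
\]
If $\Res(u)=0$ and $u'>0$ on $\R$, then $\gamma=(u,u_+-u)$ satisfies $\F_{\delta V}(\gamma(\theta))=\gamma(\theta+\omega)$. So $\gamma$ parametrizes an analytic circle of rotation number $\omega$. Since $\Res$ is even in $\omega$, we may assume $\omega>0$.

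Let $\langle\cdot\rangle$ denote the mean over $[0,1]$. Every hull function satisfies
\begin{equation}\label{mean}
 \bigl\langle(u_+-2u+u_-)\,u'\bigr\rangle=0 .
\end{equation}
Indeed, for $\hat u=u-\id$, integration by parts gives $\langle\hat u_+\hat u'\rangle=-\langle\hat u_-\hat u'\rangle$ and $\langle\hat u\hat u'\rangle=0$.

\subsection{A modified pendulum}

Put $h=\sqrt\delta$, assume $0<\omega\le h$, and set $T=h/\omega\ge1$. Let $P$ be a real trigonometric polynomial of zero mean, and let $W$ be its primitive with $\min_\R W=0$. The integral
\[
 \int_0^1\frac{\dd x}{\sqrt{2(E+W(x))}}
\]
decreases strictly from $\infty$ to $0$ as $E$ runs through $(0,\infty)$. It blows up at $E=0$ because $W$ vanishes to at least second order at its minimum. So it equals $T$ for exactly one $E$. This value lies in $(0,1/2]$ and depends continuously on $P$.

Let $X=X_P$ solve $\dot X=\sqrt{2(E+W(X))}$ with $X(0)=0$. Then
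\[
 \ddot X=P(X),\qquad \dot X>0,\qquad X(t+T)=X(t)+1 .
\]
Since $X$ is a diffeomorphism of $\R$, the equation
\begin{equation}\label{G}
 X(t+h)-2X(t)+X(t-h)=h^2G_P(X(t))
\end{equation}
defines a real $1$-periodic function $G_P$. It depends continuously on $P$ in the uniform norm. Applying \eqref{mean} to $u(\theta)=X(T\theta)$ shows that $\langle G_P\rangle=0$. We want $G_P$ to be very close to $\phi$.

We use two classical facts \cite{Z}. The first is Bernstein's inequality: a complex trigonometric polynomial $P$ of period $1$ and degree at most $n$ satisfies $\sup_\R|P'|\le2\pi n\sup_\R|P|$. The second is that the Fej\'er mean $\Sigma_n$, which multiplies the $k$th Fourier coefficient by $\max\{0,1-|k|/n\}$, is convolution with a probability measure on $\T$. Both apply on each horizontal line of a strip.

\begin{Lemma}\label{force}
For all small $h$ and all $T\ge1$, there is $P$ as above such that $G_P$ extends holomorphically to $S_r$ and
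\[
 |P|_r\le6M,\qquad |G_P-\phi|_{r/2}\le e^{-c/h}.
\]
\end{Lemma}

\begin{proof}
Put $C_0=\sqrt{1+24M}+4M$ and $N=\lfloor1/(200C_0h)\rfloor$, and assume $N\ge1$. Let $\mathcal P$ be the set of real trigonometric polynomials of zero mean and degree at most $2N$ with $|P|_r\le6M$. It is a nonempty compact convex subset of a finite-dimensional space.

\smallskip
\noindent\emph{1. For $P\in\mathcal P$, the function $G_P$ extends to $S_r$ and $|G_P-P|_r\le M$.}
By Taylor's series and Bernstein's inequality,
\begin{equation}\label{bern}
 |P(x+\zeta)-P(x)|\le6M\bigl(e^{4\pi N|\zeta|}-1\bigr)\le M
 \qquad\Bigl(x\in S_r,\ |\zeta|\le\frac1{100N}\Bigr).
\end{equation}
Given $x\in S_r$, choose $v\in\C$ with $v^2=2(E+W(x))$. Since $|W|_r\le12M$, we have $|v|^2\le1+24M$. Solve
\[
 \ddot z=P(z),\qquad z(0)=x,\qquad \dot z(0)=v
\]
for real times $|t|\le h$. As long as $|z-x|\le1/(100N)$ we have $|\ddot z|\le7M$, and hence $|z-x|\le C_0h\le1/(200N)$. So the solution exists on $[-h,h]$ and stays in the disk where \eqref{bern} holds. Put
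\[
 G(x)=\frac{z(h)-2x+z(-h)}{h^2}=\int_{-1}^1(1-|s|)\,P(z(sh))\,\dd s .
\]
Then $|G(x)-P(x)|\le M$ by \eqref{bern}.

Changing the sign of $v$ reverses time and leaves $G(x)$ unchanged. Thus $G$ is single-valued. It is bounded, and it is holomorphic away from the isolated zeros of $E+W$, so it extends holomorphically across them. For real $x$ and $v>0$, the solution $z$ is a time translate of $X$. Hence $G=G_P$ on $\R$.

\smallskip
\noindent\emph{2. The fixed point.}
Let $\Pi=2\Sigma_{2N}-\Sigma_N$ be the de la Vall\'ee Poussin mean. It has norm at most $3$ for $|\cdot|_r$. Its Fourier multipliers lie in $[0,1]$, equal $1$ for $|k|\le N$, and vanish for $|k|\ge2N$. For $P\in\mathcal P$, the function
\[
 H_P=\phi+P-G_P
\]
is real, has zero mean, and satisfies $|H_P|_r\le2M$. So $P\mapsto\Pi H_P$ is a continuous map of $\mathcal P$ into itself. By Brouwer's theorem it has a fixed point $P$, and then
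\[
 \phi-G_P=H_P-\Pi H_P .
\]
The $k$th Fourier coefficient of the right side vanishes for $|k|\le N$, and is always at most $2Me^{-2\pi r|k|}$ in modulus. Therefore $|\phi-G_P|_{r/2}\le2M\sum_{|k|>N}e^{-\pi r|k|}\le e^{-c/h}$ for small $h$.
\end{proof}

\subsection{The approximate hull function}

\begin{Lemma}\label{strip}
There are $c_1\in(0,1]$ and $C_1>0$ such that, for all small $h$ and all $T\ge1$, the function $u_0(\theta)=X_P(T\theta)$, with $P$ from Lemma~\ref{force}, is a hull function on $S_\sigma$, where $\sigma=c_1/T$, and
\[
 u_0(S_\sigma)\subset S_{r/4},\qquad e^{-C_1T}\le|u_0'|\le e^{C_1T}\ \text{ on }S_\sigma,\qquad
 |\Res(u_0)|_\sigma\le e^{-c_1/h}.
\]
\end{Lemma}

\begin{proof}
We have $|P|_r\le6M$ and $|P'|_{r/2}\le C$, and $v=\dot X$ satisfies $0<v\le C$ on $\R$. By the existence theorem for holomorphic differential equations, $X$ extends to a strip $S_{s_0}$, with values in $S_{r/4}$, where $s_0\in(0,1]$ depends only on $r,M$. On this strip $\ddot v=P'(X)v$.

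On $\R$, the periodic function $\rho=\dot v/v$ satisfies $\dot\rho=P'(X)-\rho^2$. At its maximum and minimum $\rho^2=P'(X)$, so $|\dot v|\le Cv$ on $\R$. The mean of $v$ over a period is $1/T$, and it follows that
\[
 e^{-CT}\le Tv(t)\le e^{CT}\qquad(t\in\R).
\]
For real $t$ and $|\zeta|<s_0$, Gronwall's inequality for $\ddot v=P'(X)v$ gives $|\dot v(t+\zeta)|\le C(v(t)+|\dot v(t)|)\le Cv(t)$. Hence $|v(t+\zeta)-v(t)|\le v(t)/2$ for $|\zeta|<c_1$, if $c_1$ is small. Since $u_0'(\theta)=Tv(T\theta)$, this proves the bounds on $u_0'$.

Finally, $T\omega=h$, so \eqref{G} reads $\Res(u_0)=\delta\,(G_P-\phi)\circ u_0$. This identity extends from $\R$ to $S_\sigma$. Lemma~\ref{force} gives the last bound, after decreasing $c_1$ if necessary.
\end{proof}

\subsection{The scalar Newton iteration}

\begin{Lemma}\label{newton}
There is $C_2>0$ with the following property. Let $\delta,\sigma\in(0,1]$ and $K,\Gamma\ge1$. Suppose that $\|k\omega\|\ge\exp(-\Gamma|k|^{1/3})$ for all integers $k\ne0$, and put
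\[
 \Lambda=\log K+\Gamma^{3/2}\sigma^{-1/2}.
\]
Let $u_0$ be a hull function on $S_\sigma$ with values in $S_{r/4}$, such that $K^{-1}\le|u_0'|\le K$ and $|\Res(u_0)|_\sigma\le e^{-C_2\Lambda}$. Then there is a hull function $u$ on $S_{\sigma/2}$ with $\Res(u)=0$ and $u'>0$ on $\R$.
\end{Lemma}

\begin{proof}
\emph{1. Small divisors.}
For $0<\ell\le1$ put $A=\exp(2\Gamma^{3/2}\ell^{-1/2})$, so that $A\ge\ell^{-1}\exp(\Gamma^{3/2}\ell^{-1/2})$. The inequality of means gives $\Gamma|k|^{1/3}\le\ell|k|+\Gamma^{3/2}\ell^{-1/2}$, and $|e^{2\pi ik\omega}-1|\ge4\|k\omega\|$. Let $f$ be periodic, holomorphic and bounded on $S_s$, with $s>\ell$ and $\langle f\rangle=0$. Fourier series then give a solution of $w_+-w=f$, real if $f$ is real, with
\[
 |w|_{s-\ell}\le\tfrac14|f|_s\sum_{k\ne0}e^{\Gamma|k|^{1/3}-2\pi\ell|k|}\le A|f|_s .
\]
The same holds for $w-w_-=f$. Cauchy's estimate gives $|f'|_{s-\ell}\le A|f|_s$, whatever the mean of $f$.

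\smallskip
\noindent\emph{2. One step.}
Let $u$ be a hull function on $S_s$, with $s>3\ell$ and values in $S_{r/2}$. Suppose that $v=u'$ satisfies $(2K)^{-1}\le|v|\le2K$. Then $v>0$ on $\R$, because $\langle v\rangle=1$. Put $e=\Res(u)$ and $\eta=|e|_s$.

Let $\mathcal Lf=f_+-2f+f_--\delta\phi'(u)f$ be the linearization of $\Res$ at $u$. Since $\mathcal Lv=e'$, every $w$ satisfies
\begin{equation}\label{factor}
 v\,\mathcal L(vw)=vv_+(w_+-w)-v_-v(w-w_-)+vwe' .
\end{equation}
By \eqref{mean} and $\langle\phi\rangle=0$ we have $\langle ve\rangle=0$. We can therefore solve, in turn,
\[
 y-y_-=-ve,\qquad w_+-w=\frac{y-\bar y}{vv_+},\qquad\text{where}\quad
 \bar y=\frac{\langle y/(vv_+)\rangle}{\langle1/(vv_+)\rangle}.
\]
The constant $\bar y$ is an average of $y$ with positive weights, so $|\bar y|\le|y|_{s-\ell}$. Step~1 gives
\[
 |y|_{s-\ell}\le2KA\eta,\qquad |w|_{s-2\ell}\le16K^3A^2\eta,\qquad
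 |vw|_{s-3\ell}+|(vw)'|_{s-3\ell}\le64K^4A^3\eta .
\]
By \eqref{factor}, $\mathcal L(vw)=-e+we'$. Hence
\[
 \Res(u+vw)=we'-\delta\bigl[\phi(u+vw)-\phi(u)-\phi'(u)vw\bigr].
\]
Suppose that $u+vw$ also maps $S_{s-3\ell}$ into $S_{r/2}$, where $|\phi''|\le C$. The bracket is then at most $C|vw|^2$. With $B=CK^8A^6$ we have shown
\begin{equation}\label{step}
 |vw|_{s-3\ell}+|(vw)'|_{s-3\ell}\le B\eta,\qquad |\Res(u+vw)|_{s-3\ell}\le B\eta^2 ,
\end{equation}
where only the second inequality uses this supposition.

\smallskip
\noindent\emph{3. Convergence.}
At step $n\ge0$ take $s_n=\frac12\sigma(1+2^{-n})$ and $\ell_n=2^{-n}\sigma/12$, so that $s_{n+1}=s_n-3\ell_n$. The corresponding constant satisfies $\log B_n\le C_3\Lambda2^{n/2}$, with $C_3$ depending only on $r,M$. Since $\Lambda\ge1+\log K$, we can choose $C_2\ge2C_3$, depending only on $r,M$, so that
\begin{equation}\label{sum}
 \sum_{n\ge0}\exp\bigl(-\tfrac12C_2\Lambda2^{n/2}\bigr)<\min\Bigl\{\frac r4,\frac1{2K}\Bigr\}.
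\end{equation}
We show by induction that Step~2 applies to $u_n$ and that
\[
 \eta_n:=|\Res(u_n)|_{s_n}\le\exp(-C_2\Lambda2^{n/2}).
\]
This holds for $n=0$. If it holds up to $n$, then for each $j\le n$ the bound $B_j\eta_j$ on the $j$th correction is at most the $j$th term of \eqref{sum}. So $u_{n+1}$ maps $S_{s_{n+1}}$ into $S_{r/2}$, and $(2K)^{-1}\le|u_{n+1}'|\le2K$ there. By \eqref{step},
\[
 \eta_{n+1}\le\exp\bigl(-\tfrac32C_2\Lambda2^{n/2}\bigr)\le\exp\bigl(-C_2\Lambda2^{(n+1)/2}\bigr).
\]
This completes the induction. By \eqref{sum}, $u_n$ and $u_n'$ converge uniformly on $S_{\sigma/2}$. The limit satisfies $\Res(u)=0$, and $u'\ge(2K)^{-1}$ on $\R$.
\end{proof}

\subsection{Proof of Theorems~\ref{T3} and~\ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $c_0\le1$. The first condition in \eqref{hyp} says that $1\le T\le c_0/h$, and in particular $h\le c_0$. For small $c_0$, Lemma~\ref{strip} provides $u_0$. We apply Lemma~\ref{newton} with $K=e^{C_1T}$, $\sigma=c_1/T$ and $\Gamma=h^{-1/3}$. Here
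\[
 \Lambda=C_1T+\sqrt{\frac T{c_1h}}\le\frac{C\sqrt{c_0}}h .
\]
If $c_0$ is small enough, then $C_2\Lambda\le c_1/h$, and so $|\Res(u_0)|_\sigma\le e^{-C_2\Lambda}$. The hull function given by Lemma~\ref{newton} defines the required circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $q=q_m$ and $\delta=\delta_q=\exp(-dq^\beta)$. By Lemma~\ref{arith}, $|\omega_m|=\delta^{b/d+o(1)}$. The hypothesis on $d$ is $\frac12+\frac\varepsilon a<\frac bd<1$. For large $m$ it gives
\[
 \delta/c_0\le|\omega_m|<\delta^{1/2+\varepsilon/a}\le\min\bigl\{\sqrt\delta,\ n_q^{-a/2-\varepsilon}\bigr\},
\]
where $c_0$ is the constant of Theorem~\ref{T3} for $V=1-\cos2\pi x$. Lemma~\ref{arith} also gives $\|k\omega_m\|\ge\exp(-Cq^\beta|k|^{1/3})$, because $\beta<1/3$. Moreover $Cq^\beta\le\delta^{-1/6}$ for large $m$. Thus \eqref{hyp} holds, and Theorem~\ref{T3} applies.
\end{proof}

\subsection{Proof of Corollary~\ref{C4}}

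We use Herman's covering argument \cite[II.4.8]{H}. Put $q=q_m$. If $u$ is the hull function just found for $f_{q,a}$ and $\omega_m$, then $u(q\theta)/q$ solves the corresponding equation for $\bar f_{m,a}$ and $\bar\omega$, because $q\bar\omega=p_m+\omega_m$. This proves persistence.

For destruction, recall why two invariant graphs with the same irrational rotation number coincide. They must meet, since an irrational rotation number increases strictly when the lift increases strictly \cite[Section 11.1]{KH}. If they were distinct, they would bound a region of positive area between two consecutive intersection points. As there are no periodic points on the graphs, the iterates of this region would be pairwise disjoint. They all have the same area and lie between the graphs, which is impossible.

Now suppose that $\bar F_{m,a}$ has an invariant circle of rotation number $\bar\omega$, with lift $\bar g$. Its horizontal translate by $1/q$ is another such circle, so $\bar g(x+1/q)=\bar g(x)+1/q$. Then $g(x)=q\bar g(x/q)-p_m$ has inverse $q\bar g^{-1}(x/q)+p_m$. It solves \eqref{herman} for $U_q+\xi_q$ and has rotation number $\omega_m$. For large $m$ this contradicts Theorem~\ref{T1} and the bound on $|\omega_m|$ in Theorem~\ref{T2}.

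If $L\le d/(\alpha(2\pi)^\beta)$, Lemma~\ref{gevrey} bounds both norms by $2\pi/q+Cq^{-2}\delta_q$, which tends to zero. The assertions in \eqref{brj} are proved in Lemma~\ref{arith}. \qed

\section{\sc AI declaration}

This note was written by Claude, an AI system developed by Anthropic.

\appendix

\section{\sc Arithmetic of $\bar\omega$}\label{SA}

\begin{Lemma}\label{arith}
As $n\to\infty$ we have $\log|\omega_n|=-(b+o(1))q_n^\beta$. There is a constant $C$ such that
\[
 \|k\omega_m\|\ge\exp\bigl(-C(q_m|k|)^\beta\bigr)\qquad(m\ge0,\ k\in\Z\setminus\{0\}).
\]
Moreover, \eqref{brj} holds.
\end{Lemma}

\begin{proof}
The recurrence gives $\frac12q_ne^{bq_n^\beta}\le q_{n+1}\le2q_ne^{bq_n^\beta}$, so $\log q_{n+1}=(b+o(1))q_n^\beta$. Since $q_{n+1}\ge2q_n$ and $\beta<1$, this implies \eqref{brj}.

Convergents satisfy $1/(2q_{n+1})<|\omega_n|<1/q_{n+1}$. This gives the first assertion, and also $|\omega_n|\ge\exp(-Cq_n^\beta)$ for all $n$. If $q_n\le|j|<q_{n+1}$, the best approximation property gives $\|j\bar\omega\|\ge|\omega_n|\ge\exp(-C|j|^\beta)$. It remains to take $j=kq_m$, for which $\|j\bar\omega\|=\|k\omega_m\|$.
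\end{proof}

\end{document}
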